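\documentclass[reqno]{amsart}
\usepackage{amssymb}

\renewcommand{\thesubsection}{\thesection\Alph{subsection}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{notn}[equation]{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\func}{\mathcal{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cpct}{Cpct}
\DeclareMathOperator{\GL}{GL}

\title[Cocycles over non-ergodic actions]
{Gluing cocycles over non-ergodic actions: a~short~proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fisher, Morris and Whyte that
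assembles cohomologies on the ergodic components of an action into a single
Borel cohomology, and of their superrigidity theorems for cocycles over
non-ergodic actions. Transfer functions are represented by sequences of
polynomials before any measurable choice is made. The measurability that is
needed then follows from Fubini's Theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Suppose a cocycle can be put into a desired form on almost every ergodic
component of an action. To reach that form on the whole space, one must
combine the separate changes of coordinates into one measurable function.
Fisher, Morris and Whyte \cite{FMW} showed that this is possible in great
generality. This note gives a short proof of their main theorem and its
applications:
\begin{enumerate}
\item If almost every restriction of a Borel cocycle $\alpha$ is cohomologous
to a member of a prescribed analytic family, then $\alpha$ is cohomologous to
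one cocycle with almost all of its restrictions in that family
(see~\ref{Main}). This is \cite[Thm.~3.4]{FMW}.
\item Superrigidity holds for integrable cocycles of higher-rank groups and
their lattices, with no ergodicity assumption (see~\ref{Super}). This is
\cite[Thms.~4.4 and~4.5]{FMW}.
\item Equivariant maps on the components can be replaced by an equivariant map
on the whole space (see~\ref{Equi}). This is \cite[Prop.~5.2]{FMW}.
\end{enumerate}
(Throughout, the acting group is locally compact and second countable, spaces
are standard Borel, and actions are Borel.)

Like the original proof, ours applies von Neumann's selection theorem, and the
work is to produce an analytic set to select from. In \cite{FMW}, the objects
selected are equivalence classes of functions. A class has no value at a point,
so it must be shown that composition with the action is a Borel operation on
classes. For this, the group of nonsingular automorphisms is embedded in a
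unitary group, it is shown to act continuously on the measure algebra and on
the space of measurable functions, and jointly Borel fiberwise Radon--Nikodym
derivatives are constructed \cite[2.10--2.16 and~2.22]{FMW}. The applications
also need Rohlin's classification, to make all the components look alike.

None of these steps is needed here. We select a sequence of polynomials, and
take its pointwise limit (see~\ref{Codes}). The limit is a Borel function of
the sequence and the point together, so it can simply be substituted into the
cohomology equation. The same sequences serve for every measure, so the
components need not be identified with one another.

The tools are not new. The use of selection for this problem is that of
\cite{FMW}. Codes for measurable functions that are uniform in the measure
appear in work of Conley and Miller \cite{CM}; see also \cite[Prop.~11]{Bu}.
For a single measure, such codes can be obtained from \cite[Lem.~2.7]{FMW},
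which is applied there to turn classes back into functions. The closest
argument we know is due to Austin \cite[Prop.~4.30]{Au}, who encodes maps on
varying fibers and then selects, in order to reduce a particular cocycle
factorization to the ergodic case. Our contribution is to observe that passing
to codes at the outset removes the machinery above from the proof of the
general theorem.

No result of \cite{FMW} is used, and we include a proof of the selection
theorem. Theorem~\ref{Main} depends only on \ref{Codes}, \ref{Select},
and~\ref{Glue}. For superrigidity we quote, as \cite{FMW} does, the ergodic
decomposition, the existence of strict versions of cocycles, and the ergodic
case, which is due to Fisher and Margulis \cite{FM}.

\section{Lemmas on measurable choice}

\subsection{Codes and selection}

A subset of a standard Borel space is \emph{analytic} if it is the image of a
standard Borel space under a Borel map. We use the following textbook facts
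\cite[\S\S14--15]{Ke}.
\begin{itemize}
\item Every standard Borel space is isomorphic to a Borel subset of $[0,1]$.
\item The class of analytic sets contains the Borel sets, and is closed under
finite intersections and under images and preimages by Borel maps.
\item Every nonempty analytic subset of a Polish space is a continuous image
of~$\Baire$.
\end{itemize}

\begin{lem}[cf.\ \cite{CM}] \label{Codes}
Let $X$ and $Y$ be nonempty standard Borel spaces. There is a Borel map
$u \colon \Baire \times X \to Y$ such that, for every probability measure
$\sigma$ on~$X$, every Borel map $\phi \colon X \to Y$ agrees $\sigma$-a.e.\
with $u_z = u(z,\cdot)$ for some $z \in \Baire$.
\end{lem}

\begin{proof}
Regard $X$ and $Y$ as Borel subsets of $[0,1]$, fix $y_0 \in Y$, and list the
polynomials with rational coefficients as $f_0, f_1, \ldots$. Put
$$ u(z,x) = \lim_{n \to \infty} f_{z(n)}(x) $$
if this limit exists and lies in~$Y$, and $u(z,x) = y_0$ otherwise. Then $u$ is
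Borel. The $f_j$ are dense in $L^1(\sigma)$, so we may choose $z(n)$ with
$\| f_{z(n)} - \phi \|_{L^1(\sigma)} < 2^{-n}$. Then
$\sum_n |f_{z(n)} - \phi|$ is integrable, so $f_{z(n)} \to \phi$ a.e.
\end{proof}

The next theorem is classical (cf.\ \cite[18.1 and~21.10]{Ke}), and so is its
proof by measurable hulls.

\begin{thm}[Lusin, Jankov, von Neumann] \label{Select}
Let
\begin{itemize}
\item $(\Omega,\nu)$ be a standard Borel probability space,
\item $W$ be a nonempty standard Borel space, and
\item $A$ be the projection to $\Omega$ of an analytic set
$E \subset \Omega \times W$.
\end{itemize}
Then $A$ is $\nu$-measurable, and there is a Borel map $w \colon \Omega \to W$
with $(\omega, w(\omega)) \in E$ for a.e.\ $\omega \in A$.
\end{thm}

\begin{proof}
We may assume that $E \neq \emptyset$ and that $\Omega$ and $W$ are Polish, so
$E$ is the image of a continuous map $(q,r) \colon \Baire \to \Omega \times W$.
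For each finite sequence $s$, let
$A_s = \{\, q(z) \mid z \text{ extends } s \,\}$, and choose a Borel set $B_s$
of least measure subject to $A_s \subset B_s \subset \overline{A_s}$. Since
$A_s = \bigcup_n A_{sn}$, minimality implies that
$N_s = B_s \smallsetminus \bigcup_n B_{sn}$ is null.

For $\omega \in B = B_\emptyset \smallsetminus \bigcup_s N_s$, define
$z_\omega \in \Baire$ recursively: after an initial segment $s$ with
$\omega \in B_s$, the next term is the least $n$ with $\omega \in B_{sn}$. The
map $\omega \mapsto z_\omega$ is Borel. We have $\omega \in \overline{A_s}$ for
every initial segment $s$ of $z_\omega$, so $q(z_\omega) = \omega$ by
continuity. Hence $B \subset A \subset B_\emptyset$, and
$B_\emptyset \smallsetminus B$ is null. Let $w(\omega) = r(z_\omega)$ on~$B$,
and let $w$ be constant off~$B$.
\end{proof}

\subsection{Gluing along fibers}

\begin{defn}
Let $(X,\mu)$ and $(\Omega,\nu)$ be standard Borel probability spaces. A
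\emph{disintegration} of $\mu$ over $\Omega$ consists of a Borel map
$p \colon X \to \Omega$ and probability measures $\mu_\omega$ on $X$, such that
\begin{itemize}
\item $\omega \mapsto \mu_\omega(B)$ is Borel, for each Borel set $B \subset X$,
\item $\mu_\omega \bigl( p^{-1}(\omega) \bigr) = 1$ for each $\omega$, and
\item $\mu = \int_\Omega \mu_\omega \, d\nu(\omega)$.
\end{itemize}
\end{defn}

We include in ``Fubini's Theorem'' the usual consequence of the monotone class
theorem that $\int f(a,\omega,x) \, d\mu_\omega(x)$ is a Borel function of
$(a,\omega)$ whenever $f \ge 0$ is Borel.

\begin{prop} \label{Glue}
Let
\begin{itemize}
\item $(p, \{\mu_\omega\})$ be a disintegration of $(X,\mu)$ over
$(\Omega,\nu)$,
\item $T$ and $Y$ be nonempty standard Borel spaces, and
\item $P(\omega,t,\phi)$ be a property of points $\omega \in \Omega$ and
$t \in T$ and Borel maps $\phi \colon X \to Y$.
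\end{itemize}
Assume that
\begin{enumerate}
\item[(a)] $P(\omega,t,\phi)$ is unaffected by changing $\phi$ on a
$\mu_\omega$-null set, and
\item[(b)] $E = \{\, (\omega,t,z) \mid P(\omega,t,u_z) \,\}$ is analytic, where
$u$ is as in Lem.~\ref{Codes}.
\end{enumerate}
Then:
\begin{enumerate}
\item the set $\Omega_P$ of all $\omega$ such that $P(\omega,t,\phi)$ holds for
some $(t,\phi)$ is analytic, and
\item there are Borel maps $t \colon \Omega \to T$ and $\phi \colon X \to Y$,
such that $P(\omega,t(\omega),\phi)$ holds for a.e.\ $\omega \in \Omega_P$.
\end{enumerate}
\end{prop}

\begin{proof}
By (a) and Lem.~\ref{Codes}, $\Omega_P$ is the projection of $E$, so it is
analytic. Theorem~\ref{Select} provides Borel maps $t$ and $z$ on $\Omega$ with
$(\omega,t(\omega),z(\omega)) \in E$ for a.e.\ $\omega \in \Omega_P$. Put
$$ \phi(x) = u \bigl( z(p(x)), x \bigr) . $$
This is Borel, and it equals $u_{z(\omega)}(x)$ for $\mu_\omega$-a.e.\ $x$. Now
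apply~(a).
\end{proof}

\subsection{Actions and cocycles}

Let $G$ act on $X$. We fix a probability measure $m$ on $G$ that is equivalent
to Haar measure.

\begin{defn}
Let $\sigma$ be a quasi-invariant probability measure on $X$, let $H$ be a
Polish group, and let $\alpha,\beta \colon G \times X \to H$ be Borel.
\begin{enumerate}
\item $\alpha$ is a \emph{Borel cocycle} (for $\sigma$) if, for all
$g,h \in G$, the identity $\alpha(gh,x) = \alpha(g,hx)\,\alpha(h,x)$ holds for
$\sigma$-a.e.\ $x$. It is \emph{strict} if there are no exceptional~$x$.
\item For a Borel map $\phi \colon X \to H$, we write
$$ \alpha^\phi(g,x) = \phi(gx) \, \alpha(g,x) \, \phi(x)^{-1} . $$
\item Cocycles $\alpha$ and $\beta$ are \emph{cohomologous} (for $\sigma$) if
there is a Borel map $\phi$ such that, for each $g$, we have
$\beta(g,\cdot) = \alpha^\phi(g,\cdot)$ $\sigma$-a.e.
\end{enumerate}
\end{defn}

\begin{rem} \label{AllG}
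A conull set $A \subset G$ that is closed under multiplication is all of~$G$,
because $A \cap gA^{-1} \neq \emptyset$ for every $g$. For example, if two
Borel cocycles agree $(m \times \sigma)$-a.e., then they agree $\sigma$-a.e.\
for each~$g$.
\end{rem}

\begin{rem} \label{ErgDec}
Suppose $\mu$ is quasi-invariant. After an invariant null set is discarded,
$\mu$ has a disintegration in which $p$ is $G$-invariant and each $\mu_\omega$
is quasi-invariant and ergodic \cite[Thms.~1.1 and~5.2]{GS}. If $\mu$ is
invariant, the $\mu_\omega$ can be taken invariant \cite[\S4]{Va}. This is the
\emph{ergodic decomposition}.
\end{rem}

The applications all use the following case of Prop.~\ref{Glue}.

\begin{cor} \label{Solve}
Let
\begin{itemize}
\item $p$, $\mu_\omega$, $T$, and $Y$ be as in Prop.~\ref{Glue},
\item $G$ act on $X$, with every $\mu_\omega$ quasi-invariant, and
\item $R$ be a Borel subset of $T \times G \times X \times Y \times Y$.
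\end{itemize}
Call $(t,\phi)$ a \emph{solution at $\omega$} if
$(t,g,x,\phi(x),\phi(gx)) \in R$ for $(m \times \mu_\omega)$-a.e.\ $(g,x)$.
Then:
\begin{enumerate}
\item the set of $\omega$ at which there is a solution is analytic, and
\item if this set is conull, there are Borel maps $t \colon \Omega \to T$ and
$\phi \colon X \to Y$, such that
$$ \bigl( t(p(x)), g, x, \phi(x), \phi(gx) \bigr) \in R
\quad \text{for $(m \times \mu)$-a.e.\ $(g,x)$.} $$
\end{enumerate}
\end{cor}

\begin{proof}
Being a solution satisfies \ref{Glue}(a), because $\mu_\omega$ is
quasi-invariant. The condition $(t,g,x,u(z,x),u(z,gx)) \in R$ is Borel in
$(t,z,g,x)$, so the set $E$ of \ref{Glue}(b) is Borel, by Fubini's Theorem.
Apply the proposition and integrate over~$\omega$.
\end{proof}

\section{Cocycles and their restrictions to fibers}

We now prove the main theorem. The target is locally compact in \cite{FMW}, but
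any Polish group will do.

\begin{notn}
Let $(S,\sigma)$ be a standard Borel probability space, and let $d \le 1$ be a
complete metric for the topology of a Polish group $H$.
\begin{enumerate}
\item $\F = \F(G \times S,H)$ is the space of Borel maps $G \times S \to H$,
modulo $(m \times \sigma)$-null sets. The metric
$\int d(f,f') \, d(m \times \sigma)$ makes it a Polish space, whose topology is
that of convergence in measure.
\item For $\alpha \colon G \times (\Omega \times S) \to H$, we put
$\alpha_\omega(g,s) = \alpha(g,(\omega,s))$.
\end{enumerate}
If $G$ acts on $\Omega \times S$ and $\mu_\omega = \delta_\omega \times \sigma$
is quasi-invariant, then each $g \in G$ maps almost every point of
$\{\omega\} \times S$ into $\{\omega\} \times S$. Cocycles and cohomology on
this fiber are understood with respect to~$\mu_\omega$.
\end{notn}

\begin{thm}[{\cite[Thm.~3.4]{FMW}}] \label{Main}
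Let
\begin{itemize}
\item $G$ be a locally compact, second countable group, and $H$ a Polish group,
\item $(\Omega,\nu)$ and $(S,\sigma)$ be standard Borel probability spaces,
\item $\Omega' \subset \Omega$ be a conull Borel set,
\item $G$ act on $\Omega \times S$, with
$\mu_\omega = \delta_\omega \times \sigma$ quasi-invariant for all
$\omega \in \Omega'$,
\item $\alpha \colon G \times (\Omega \times S) \to H$ be a strict Borel
cocycle,
\item $\func \subset \Omega \times \F$ be analytic, with sections
$\func_\omega \subset \F$, and
\item $\Omega_\func$ be the set of $\omega \in \Omega'$ for which
$\alpha_\omega$ is cohomologous to a cocycle in~$\func_\omega$.
\end{itemize}
Then:
\begin{enumerate}
\item $\Omega_\func$ is analytic, and
\item some Borel cocycle $\beta$ cohomologous to $\alpha$ satisfies
$\beta_\omega \in \func_\omega$ for a.e.\ $\omega \in \Omega_\func$.
\end{enumerate}
\end{thm}

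\begin{proof}
We apply Prop.~\ref{Glue} with $X = \Omega \times S$, $Y = H$, and $T$ a point,
to the property
$$ P(\omega,\phi) \colon \qquad \omega \in \Omega'
\quad \text{and} \quad (\alpha^\phi)_\omega \in \func_\omega . $$
For $\omega \in \Omega'$, each $(\alpha^\phi)_\omega$ is a cocycle cohomologous
to $\alpha_\omega$, and every cocycle cohomologous to $\alpha_\omega$ agrees
a.e.\ with one of these. So $\Omega_P = \Omega_\func$.

Condition (a) holds because $\mu_\omega$ is quasi-invariant for
$\omega \in \Omega'$. For (b), put $b(\omega,z) = (\alpha^{u_z})_\omega$, so
$$ b(\omega,z)(g,s) = u \bigl( z, g(\omega,s) \bigr) \;
\alpha \bigl( g, (\omega,s) \bigr) \; u \bigl( z, (\omega,s) \bigr)^{-1} . $$
The right-hand side is Borel in $(\omega,z,g,s)$. By Fubini's Theorem, the
distance from $b(\omega,z)$ to any fixed element of $\F$ is therefore Borel in
$(\omega,z)$. As $\F$ is separable, the map
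$b \colon \Omega \times \Baire \to \F$ is Borel. Hence
$$ E = \{\, (\omega,z) \in \Omega' \times \Baire \mid
(\omega, b(\omega,z)) \in \func \,\} $$
is analytic. The proposition gives (1), and it gives a map $\phi$ for which
$\beta = \alpha^\phi$ satisfies~(2).
\end{proof}

The consequences for ergodic components follow directly from Cor.~\ref{Solve},
without first writing the space as a union of products.

\begin{cor}[{cf.\ \cite[Cors.~3.6 and~3.11]{FMW}}] \label{Coho}
Let
\begin{itemize}
\item $G$ act on $(X,\mu)$, with $\mu$ quasi-invariant,
\item $(p,\{\mu_\omega\})$ be the ergodic decomposition, and
\item $\alpha,\beta \colon G \times X \to H$ be strict Borel cocycles into a
Polish group.
\end{itemize}
Then:
\begin{enumerate}
\item The set of $\omega$ such that $\alpha$ and $\beta$ are cohomologous for
$\mu_\omega$ is analytic. If it is conull, they are cohomologous for~$\mu$.
\item Suppose that, for a.e.\ $\mu_\omega$, the cocycle $\alpha$ is
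cohomologous to a continuous homomorphism. Then $\alpha$ is cohomologous for
$\mu$ to $(g,x) \mapsto \pi_{p(x)}(g)$, for some Borel map
$\pi \colon \Omega \to \Hom(G,H)$.
\end{enumerate}
\end{cor}

\begin{proof}
Use Cor.~\ref{Solve} with $Y = H$, followed by Rem.~\ref{AllG}. For (1), let $T$
be a point, and let $R$ be the set of $(t,g,x,y,y')$ with
$y' \alpha(g,x) y^{-1} = \beta(g,x)$. For (2), let $T = \Hom(G,H)$, which is
Polish in the compact-open topology, and use the equation
$y' \alpha(g,x) y^{-1} = t(g)$.
\end{proof}

\begin{rem}
The homomorphism in (2) must be allowed to vary with the component. An example
is $\alpha(n,x) = nx \in \mathbb{R}$, over the trivial action of $\mathbb{Z}$
on~$[0,1]$.
\end{rem}

\section{Superrigidity without ergodicity}

\begin{notn} \label{SuperNotn}
The setting is that of \cite[\S4]{FMW}.
\begin{itemize}
\item $G = \prod_i G_i$ is a finite product. For each $i$ there is a connected,
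simply connected, semisimple algebraic group $\mathbb{G}_i$ over a local field
$k_i$ of characteristic zero, all of whose simple factors have $k_i$-rank at
least two. The group $G_i$ is $\mathbb{G}_i(k_i)$ or, if $k_i$ is Archimedean,
possibly its universal cover.
\item $D$ is either $G$ or a lattice in $G$. In this section $D$ is the acting
group, and $m$ is a measure on~$D$.
\item $H \subset \GL_N(k)$ is the group of $k$-points of a linear algebraic
group over a local field $k$ of characteristic zero. We put
$\ell(h) = \max(\ln \|h\|, 0)$, using the operator norm, so $\ell(e) = 0$ and
$\ell(hh') \le \ell(h) + \ell(h')$.
\item $\Pi$ is a set of representatives for the conjugacy classes of continuous
homomorphisms $G \to H$, with the discrete topology. It is well known to be
finite; only its countability matters below.
\item $\Cpct(H)$ is the space of compact subgroups of $H$, with the topology of
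the Hausdorff metric. It is closed in the Polish space of compact subsets of
$H$, and the relation $h \in K$ is closed in $H \times \Cpct(H)$
(cf.\ \cite[\S4.F]{Ke}).
\end{itemize}
\end{notn}

\begin{defn}
A Borel cocycle $\alpha \colon D \times X \to H$ is \emph{$D$-integrable} if
$x \mapsto \sup_{g \in M} \ell(\alpha(g,x))$ is integrable for each compact
$M \subset D$. (Such suprema are measurable for every probability measure, by
Thm.~\ref{Select}, because their superlevel sets are projections of Borel sets.)
\end{defn}

We take the ergodic case as known. It extends Zimmer's cocycle superrigidity
theorem \cite{Zi}.

\begin{thm}[{Fisher--Margulis \cite[Thms.~1.4 and~1.5]{FM}}] \label{Ergodic}
Let $D$ act ergodically on a standard Borel probability space $(X,\sigma)$,
preserving $\sigma$, and let $\gamma \colon D \times X \to H$ be a
$D$-integrable Borel cocycle. Then there are a Borel map $\phi \colon X \to H$,
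a continuous homomorphism $\pi \colon G \to H$, and a compact subgroup
$K \subset H$ centralizing $\pi(G)$, such that, for each $g \in D$, we have
$\gamma^\phi(g,x) \in \pi(g) K$ for a.e.~$x$.
\end{thm}

Multiplying $\phi$ on the left by a constant conjugates $\pi$ and $K$, so we may
always arrange that $\pi \in \Pi$.

\begin{thm}[{\cite[Thms.~4.4 and~4.5]{FMW}}] \label{Super}
Let
\begin{itemize}
\item $G$, $D$, $H$, and $\Pi$ be as in Notation~\ref{SuperNotn},
\item $D$ act on a standard Borel probability space $(X,\mu)$,
preserving~$\mu$,
\item $(p,\{\mu_\omega\})$ be the ergodic decomposition, with base
$(\Omega,\nu)$, and
\item $\alpha \colon D \times X \to H$ be a $D$-integrable Borel cocycle.
\end{itemize}
Then there are Borel maps $\pi \colon \Omega \to \Pi$,
$\kappa \colon \Omega \to \Cpct(H)$, and $\phi \colon X \to H$, and a Borel
cocycle $c \colon D \times X \to H$, such that
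\begin{enumerate}
\item $\kappa(\omega)$ centralizes $\pi_\omega(G)$, for every $\omega$,
\item $\alpha(g,x) = \phi(gx)^{-1} \, \pi_{p(x)}(g) \, c(g,x) \, \phi(x)$, and
\item for each $g \in D$, we have $c(g,x) \in \kappa(p(x))$ for a.e.~$x$.
\end{enumerate}
\end{thm}

We first check that the hypothesis on $\alpha$ passes to the components. For a
strict cocycle, only the first paragraph of the proof is needed.

\begin{lem} \label{Restrict}
In the setting of Thm.~\ref{Super}, for a.e.\ $\omega$, the map $\alpha$ agrees
$(m \times \mu_\omega)$-a.e.\ with a $D$-integrable Borel cocycle
for~$\mu_\omega$.
\end{lem}

\begin{proof}
Choose compact sets $M_1 \subset M_2 \subset \cdots$ whose interiors cover $D$,
with $m(M_1) > 0$. There are $\mu$-integrable Borel functions
$Q_n \colon X \to [0,\infty]$ with $\ell(\alpha(g,x)) \le Q_n(x)$ for all
$g \in M_n$ and $x \in X$. For a.e.\ $\omega$, every $Q_n$ is
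$\mu_\omega$-integrable. If $\alpha$ is strict, this proves the lemma.

In general, there is a strict Borel cocycle $\alpha'$ such that, for each $g$,
we have $\alpha'(g,\cdot) = \alpha(g,\cdot)$ $\mu$-a.e.\ \cite[Thm.~B.9]{Zi}.
Passing to $\alpha'$ may increase the suprema, so we use instead the Borel map
$$ \gamma(g,x) = \begin{cases}
\alpha'(g,x) & \text{if $\alpha'(g,x) = \alpha(gh^{-1},hx)\,\alpha(h,x)$ for
a.e.\ $h \in D$,} \\
e & \text{otherwise.}
\end{cases} $$
Almost every $\omega$ is such that $\alpha = \alpha'$
$(m \times \mu_\omega)$-a.e.\ and all $Q_n$ are $\mu_\omega$-integrable; fix
one. For each $g$, the map $(h,x) \mapsto (gh^{-1},hx)$ preserves the class of
$m \times \mu_\omega$, so the cocycle identity for $\alpha'$ gives
$\gamma(g,\cdot) = \alpha'(g,\cdot)$ $\mu_\omega$-a.e. Thus $\gamma$ is a
cocycle for $\mu_\omega$ that agrees a.e.\ with $\alpha$. Given a compact set
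$M$, choose $n$ with $M M_1^{-1} \subset M_n$. Averaging over $h \in M_1$ yields
$$ \sup_{g \in M} \ell(\gamma(g,x))
\le Q_1(x) + \frac{1}{m(M_1)} \int_{M_1} Q_n(hx) \, dm(h) , $$
and the right-hand side is $\mu_\omega$-integrable because $\mu_\omega$ is
invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Super}]
Let $Y = H$, let $T$ be the closed set of pairs
$(\pi,K) \in \Pi \times \Cpct(H)$ such that $K$ centralizes $\pi(G)$, and
consider the Borel set
$$ R = \bigl\{\, \bigl( (\pi,K), g, x, y, y' \bigr) \bigm|
y' \, \alpha(g,x) \, y^{-1} \in \pi(g) K \,\bigr\} . $$
By Lem.~\ref{Restrict} and Thm.~\ref{Ergodic}, there is a solution at
a.e.~$\omega$. So Cor.~\ref{Solve} gives Borel maps
$(\pi,\kappa) \colon \Omega \to T$ and $\phi \colon X \to H$ such that
$$ c(g,x) := \pi_{p(x)}(g)^{-1} \, \alpha^\phi(g,x) \in \kappa(p(x))
\quad \text{for a.e.\ $(g,x)$.} $$
Conclusions (1) and (2) hold by construction.

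Let $A$ be the conull set of $g \in D$ for which (3) holds. Take $g \in A$ and
$h \in D$, and recall that $p(hx) = p(x)$. For a.e.\ $x$, the cocycle identity
for $\alpha^\phi$ and (1) give
$$ c(gh,x) = \pi_{p(x)}(h)^{-1} \, c(g,hx) \, \pi_{p(x)}(h) \, c(h,x)
= c(g,hx) \, c(h,x) . $$
Hence $A$ is closed under multiplication, so $A = D$ (see~\ref{AllG}). This
proves (3), and the displayed identity now says that $c$ is a cocycle.
\end{proof}

\section{Equivariant maps}

The same argument glues maps into any Borel $H$-space. Here $G$ is again an
arbitrary locally compact, second countable group.

\begin{prop}[{cf.\ \cite[Prop.~5.2]{FMW}}] \label{Equi}
Let
\begin{itemize}
\item $G$, $H$, $(X,\mu)$, $\mu_\omega$, and $\alpha$ be as in
Cor.~\ref{Coho}, and
\item $Y$ be a nonempty standard Borel space with a Borel action of~$H$.
\end{itemize}
Call a Borel map $\phi \colon X \to Y$ \emph{equivariant for $\sigma$} if, for
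each $g \in G$, we have $\phi(gx) = \alpha(g,x) \, \phi(x)$ for
$\sigma$-a.e.~$x$. Then:
\begin{enumerate}
\item the set of $\omega$ such that some map is equivariant for $\mu_\omega$ is
analytic, and
\item this set is conull if and only if some map is equivariant for~$\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\sigma$ is quasi-invariant, the set of $g$ for which the equation holds
$\sigma$-a.e.\ is closed under multiplication. By Rem.~\ref{AllG}, $\phi$ is
therefore equivariant for $\sigma$ exactly when the equation holds
$(m \times \sigma)$-a.e. In particular, a map that is equivariant for $\mu$ is
equivariant for a.e.\ $\mu_\omega$. The remaining assertions are
Cor.~\ref{Solve}, with $T$ a point and $R$ defined by $y' = \alpha(g,x) \, y$.
\end{proof}

When $\alpha$ is a homomorphism, this gives \cite[Cor.~5.4]{FMW}: a $G$-space
that receives an equivariant map from almost every ergodic component receives
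one from~$X$.

\end{document}
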